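\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}

\title{The existence of $*$-spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal in a Noetherian local ring of positive characteristic has $*$-spread if all of its minimal $*$-reductions need the same number of generators. It is shown that every ideal has $*$-spread if the ring has a weak test element and an infinite residue field. In an excellent local ring with residue field $k$, every ideal has $*$-spread if and only if the completion has at most $|k|$ minimal primes. The hypotheses cannot be dropped: for every field $k$ of positive characteristic, an analytically irreducible local domain with residue field $k$ is constructed in which $*$-spread fails.
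\end{abstract}
\maketitle

\section{Introduction}

The theorem of Northcott and Rees \cite{NR} on the number of generators of a minimal reduction asks only one thing of a Noetherian local ring, namely an infinite residue field. Its counterpart for tight closure, due to Epstein \cite[Theorem 5.1]{Ep} and extending a result of Vraciu \cite{Vr}, allows any residue field but requires the ring to be excellent and analytically irreducible. As far as we know, later work on the subject has kept both requirements. This includes the length formula of Epstein and Vraciu \cite{EV}, and the theorem of Fouli and Vassilev \cite[Theorem 4.5]{FV} that general elements generate minimal $*$-reductions in excellent normal rings with infinite perfect residue field. See \cite{EpGuide} for a survey. In this paper we find out what the two requirements can be replaced by.

Throughout, $(R,\m,k)$ is a Noetherian local ring of characteristic $p>0$, the letters $q$ and $Q$ denote powers of $p$, and $R^\circ$ is the complement of the union of the minimal primes. An element $f$ lies in the tight closure $I^*$ when $cf^q\in I^{[q]}$ for some $c\in R^\circ$ and all $q\gg0$. If one $c$ serves for all $I$, all $f\in I^*$ and all $q\geq q_0$, it is a \emph{$q_0$-weak test element}, and a \emph{test element} if $q_0=1$. An excellent local ring has a weak test element that remains one in $\hat R$ \cite[Theorem 6.1]{HHbase}. A \emph{$*$-reduction} of $I$ is an ideal $J$ with $J\subseteq I\subseteq J^*$. Following \cite{Ep}, we say that $I$ \emph{has $*$-spread} if $\mu(J)$ is the same for all minimal $*$-reductions $J$ of $I$, and we then denote this number by $\ell^*(I)$.

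Our main theorem is Theorem~\ref{thm:main}. It says that \emph{every ideal has $*$-spread if $R$ has a weak test element and $k$ is infinite}, and that \emph{when $R$ is excellent, every ideal has $*$-spread if and only if $\hat R$ has at most $|k|$ minimal primes}. Epstein's theorem is contained in the case of one minimal prime. The bound $|k|$ also occurs in the work of Fouli and Olberding \cite{FO} on principal reductions in dimension one, and our proof of its necessity is adapted from theirs.

The positive results rest on Section~\ref{sec:linear}, where we show that the $*$-reductions of $I$ are described by finitely many conditions of linear algebra on $I/\m I$. Instead of the special part of the tight closure, we use a limit of the syzygy modules of the ideals $I^{[q]}$, formed in Schoutens's catapower of $R$ \cite{Sch}.

One would like to assume only that $k$ is infinite, as Northcott and Rees do. This is impossible. In Theorem~\ref{thm:counter} we construct, \emph{for every field $k$ of characteristic $p$, an analytically irreducible local domain with residue field $k$ and an ideal without $*$-spread}. For finite $k$ there is even such a ring with a test element (Proposition~\ref{prop:finite}). The main tool, developed in Section~\ref{sec:syz}, turns systems of linear functional equations into syzygies of Frobenius powers. The idea of altering tight closure by choosing a nonexcellent ring with a given completion is due to Loepp and Rotthaus \cite{LR}.

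We will use the following three results.

\begin{prop}[{\cite[Proposition 2.1, Lemma 2.2]{Ep}}]\label{prop:nak}
Suppose that $R$ has a weak test element. If $J\subseteq I\subseteq (J+\m I)^*$, then $I\subseteq J^*$. Every $*$-reduction of an ideal contains a minimal one.
\end{prop}

\begin{prop}[{\cite[Proposition 2.4]{Ab}}]\label{prop:colon}
Suppose that $R$ is excellent and analytically irreducible. If $f\notin J^*$, there is $q_1$ with $J^{[q]}:f^q\subseteq\m^{[q/q_1]}$ for all $q\geq q_1$.
\end{prop}

\begin{prop}[{a case of \cite[Theorem 3.1]{CL}}]\label{prop:CL}
Let $\p_1,\dotsc,\p_s$, with $s\geq1$, be nonmaximal primes of a complete local domain $T$. There is a Noetherian local domain $R$ with $\hat R=T$ such that a prime of $T$ contracts to zero in $R$ if and only if it is contained in some $\p_i$.
\end{prop}

In the last situation, any $c\in T$ outside all the $\p_i$ divides a nonzero element of $R$, because each minimal prime of $cT$ contains one.

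\section{A linear criterion for $*$-reductions}\label{sec:linear}

We first show that approximate containments suffice to detect a $*$-reduction. The lemma is in the spirit of \cite{HHsmall}, and its last step is as in \cite[Lemma 0.1]{KS}.

\begin{lemma}\label{lem:approx}
Let $R$ have a $q_0$-weak test element $c$, let $J\subseteq I$, and let $d\in R^\circ$. Suppose that for each $r$ there are infinitely many $q$ with $dI^{[q]}\subseteq J^{[q]}+\m^rI^{[q]}$. Then $I\subseteq J^*$.
\end{lemma}

\begin{proof}
Let $\m$ be generated by $\nu\geq1$ elements, and put $L=J+\m I$. Given $Q$, choose $q\geq Q$ with $dI^{[q]}\subseteq J^{[q]}+\m^{[Q]}I^{[q]}$. Iterating this containment gives
\[
d^{\nu q/Q}I^{[q]}\subseteq J^{[q]}+(\m^{[Q]})^{\nu q/Q}I^{[q]}\subseteq J^{[q]}+\m^{[q]}I^{[q]}=L^{[q]}.
\]
So for $f\in I$, the element $d^\nu f^Q$ lies in the Frobenius closure of $L^{[Q]}$, hence in its tight closure. Therefore $cd^{\nu q_0}f^{Qq_0}\in L^{[Qq_0]}$. As $Q$ was arbitrary, $I\subseteq L^*$, and Proposition~\ref{prop:nak} applies.
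\end{proof}

\begin{definition}
A \emph{spanning condition} on $I$ consists of a field extension $F$ of $k$, an $F$-vector space $W$, and a $k$-linear map $I/\m I\to W$ whose image spans $W$ over $F$. Its \emph{rank} is $\dim_FW$. An ideal $J\subseteq I$ \emph{satisfies} the condition if the image of $J$ spans $W$ over $F$.
\end{definition}

\begin{thm}\label{thm:linear}
Let $R$ have a weak test element, and let $I$ be an ideal. There are finitely many spanning conditions on $I$ such that an ideal $J\subseteq I$ is a $*$-reduction of $I$ if and only if it satisfies all of them. If $R$ is excellent and analytically irreducible, one condition is enough.
\end{thm}

\begin{proof}
Let $c$ be a weak test element. Choose minimal generators $f_1,\dotsc,f_n$ of $I$, so that $I/\m I=k^n$, and write $U_J\subseteq k^n$ for the image of $J\subseteq I$. Let $Z_q\subseteq R^n$ be the module of syzygies on $f_1^q,\dotsc,f_n^q$. Taking $p$th powers of coordinates maps $Z_q$ into $Z_{pq}$.

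Fix a nonprincipal ultrafilter on the set of powers of $p$; the phrase ``almost all $q$'' refers to it. Let $\Lambda$ be the $\m$-adic completion of the corresponding ultrapower of $R$. The maximal ideal of the ultrapower is generated by $\m$. Hence $\Lambda$ is a Noetherian local ring, and $\Lambda/\m^r\Lambda$ is the ultrapower of $R/\m^r$ \cite[Tags 05GG, 05GH]{Stacks}. By Krull's intersection theorem, the diagonal map $R\to\Lambda$ is injective.

For $j\geq0$, the ring homomorphism $R\to\Lambda$ given by $a\mapsto(a^{q/p^j})_q$ kills $\m$. It therefore induces a map $\theta_j:k\to\Lambda$, which we also apply to vectors. Put $\theta=\theta_0$, so that $\theta(a)=\theta_j(a)^{p^j}$. Let $Z^{(j)}\subseteq\Lambda^n$ be the submodule spanned by the images of the sequences $(z_q)_q$ with $z_q\in Z_{q/p^j}$ for $q\geq p^j$. If $J$ is a $*$-reduction of $I$, then $cI^{[q]}\subseteq J^{[q]}$ for $q\gg0$, whence
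\begin{equation}\label{eq:forward}
c\Lambda^n\subseteq Z^{(j)}+\Lambda\,\theta_j(U_J)\quad\text{for all } j.
\end{equation}
For the opposite direction, put $M_J=\Lambda^n/(Z^{(0)}+\Lambda\,\theta(U_J))$. If $d\in\Lambda$ kills $M_J$ and is represented modulo $\m^r\Lambda$ by $(d_q)_q$, then reduction modulo $\m^r$ gives
\begin{equation}\label{eq:backward}
d_qI^{[q]}\subseteq J^{[q]}+\m^rI^{[q]}\quad\text{for almost all } q.
\end{equation}

\smallskip
\noindent\textbf{Claim:} For each prime $\fq$ of $\Lambda$ not containing $c$, there are a spanning condition $C_\fq$ on $I$ and an element $d_\fq\in\Lambda\setminus\fq$ such that
\begin{enumerate}
\item[(i)] every $*$-reduction of $I$ satisfies $C_\fq$;
\item[(ii)] if $J$ satisfies $C_\fq$, then the support of $M_J$ misses $V(\fq)\setminus V(d_\fq)$.
\end{enumerate}

\begin{proof}[Proof of Claim.]
Let $\kappa$ be the fraction field of $\Lambda/\fq$, and let $E_j\subseteq\kappa^n$ be the span of the image of $Z^{(j)}$. Write $E_j^{[p^j]}$ for the span of the coordinatewise $p^j$th powers of the vectors in $E_j$. The chain
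\[
E_0\supseteq E_1^{[p]}\supseteq E_2^{[p^2]}\supseteq\cdots
\]
stabilizes at some subspace $E$. For $j\gg0$, the reduced echelon basis $w_1,\dotsc,w_e$ of $E$ is the $p^j$th power of that of $E_j$. So the $w_i$ have entries in the field $F=\bigcap_j\kappa^{p^j}$. The map $\theta$ also takes $k$ into $F$. Regard $F$ as an extension of $k$ in this way, and let $C_\fq$ be the map $\theta:k^n\to F^n/\sum_iFw_i$.

If $J$ is a $*$-reduction, then $\kappa^n=E_j+\kappa\,\theta_j(U_J)$ by (\ref{eq:forward}). Taking $p^j$th powers for large $j$ gives $\kappa^n=E+\kappa\,\theta(U_J)$, which proves (i).

For (ii), let $O$ be the integral closure of $\Lambda/\fq$ in $\kappa$. It is a Krull domain by the Mori--Nagata theorem. A nonzero element of $F$ has value zero in every discrete valuation of $\kappa$, so $F\subseteq O$. Since $E\subseteq E_0$, we can choose $d_\fq\notin\fq$ so that each $d_\fq w_i$ lies in the image of $Z^{(0)}$ in $(\Lambda/\fq)^n$. If $J$ satisfies $C_\fq$, then the $w_i$ and $\theta(U_J)$ span $F^n$, and so they generate $O^n$. Thus $d_\fq$ kills $M_J\otimes_\Lambda O$. By lying over, $M_J$ has zero fiber at every prime in $V(\fq)\setminus V(d_\fq)$, and Nakayama's lemma gives (ii).
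\end{proof}

By Noetherian induction, finitely many of the sets $V(\fq)\setminus V(d_\fq)$ cover $\operatorname{Spec}\Lambda\setminus V(c)$. Every $*$-reduction satisfies the corresponding conditions $C_\fq$. Conversely, if $J$ satisfies them, then $M_J$ is supported in $V(c)$, so it is killed by a power of $c$. By (\ref{eq:backward}) and Lemma~\ref{lem:approx}, $J$ is a $*$-reduction.

Now let $R$ be excellent and analytically irreducible. As $c$ is not nilpotent in $\Lambda$, some prime $\fq$ does not contain it. Suppose that $J$ satisfies the single condition $C_\fq$. By (ii), some $d\notin\fq$ kills $M_J$. Choose $r$ with $d^n\notin\m^r\Lambda$. By (\ref{eq:backward}) and the determinant trick, for almost all $q$ the ideal $J^{[q]}:I^{[q]}$ contains an element congruent to $d_q^n$ modulo $\m^r$. So this ideal is not contained in $\m^r$ for infinitely many $q$, and Proposition~\ref{prop:colon} shows that $I\subseteq J^*$.
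\end{proof}

\section{Syzygies of Frobenius powers}\label{sec:syz}

To build examples we need rings in which we can prescribe syzygies for all $q$ at once. In this section, $(D,\fd)$ is a power series ring over a field $k$ of characteristic $p$. Let $X$ be a finite set of indeterminates, partitioned into blocks, and attach a positive integer $d_\beta$ to each block $\beta$. A polynomial in $D[X]$ is \emph{$q$-bounded} if for each $\beta$ its total degree in the variables of $\beta$ is at most $qd_\beta$.

\begin{definition}
A \emph{system} is a finite list of equations in scalar unknowns $z_0,\dotsc,z_m$ and finitely many polynomial unknowns. Each equation asserts the vanishing of a finite sum of terms $a^qz_l$ and $a^q\sigma(\phi)$. Here $a\in D$, $\phi$ is a polynomial unknown, and $\sigma$ is a $D$-algebra map from $D[X]$ to a polynomial ring over $D$. The elements $a$ and the maps $\sigma$ do not depend on $q$. A \emph{$q$-solution} assigns elements of $D$ to the scalar unknowns and $q$-bounded polynomials to the others so that the equations hold. If they hold modulo an ideal of $D$, we speak of a $q$-solution modulo that ideal.
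\end{definition}

\begin{prop}\label{prop:realize}
For any system there are a complete local domain $(T,\n)$ containing $D$, with residue field $k$, a ring retraction $\eps:T\to D$, and elements $g_0,\dotsc,g_m,h_1,\dotsc,h_r\in\n$, such that $H=(h_1,\dotsc,h_r)$ is $\n$-primary and the following hold for all $q$.
\begin{enumerate}
\item[(a)] If $(z_l)$ is the scalar part of a $q$-solution, then $\sum_l z_lg_l^q\in H^{[q]}$.
\item[(b)] If $\sum_l z_lg_l^q+\sum_i y_ih_i^q=0$ with $z_l,y_i\in T$, then every $\eps(y_i)$ lies in $\fd^{[q]}$, and $(\eps(z_l))$ is the scalar part of a $q$-solution modulo $\fd^{[pq]}$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by rewriting the equations as ideal memberships. After adding new unknowns $\phi'$ and equations $\phi-\phi'=0$, we may assume that no unknown occurs twice in one equation. List all the unknowns, scalars included, as $\phi_1,\dotsc,\phi_n$. Write each polynomial unknown $\phi_j$ in its own copy $X_j$ of $X$. Let $S$ be the polynomial ring over $D$ in all these copies, together with one homogenizing variable for each block of each copy. Give $S$ the multigrading with one coordinate for each such block, and let $S_+$ be the ideal generated by its variables.

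Let $\mathbf d_j$ be the multidegree with entries $d_\beta$ on the blocks of $X_j$ and $0$ elsewhere; for a scalar unknown put $\mathbf d_j=0$. Homogenization identifies the allowed values of $\phi_j$ with $S_{q\mathbf d_j}$. Put $\mathbf d=\sum_j\mathbf d_j$, and let $Y_j$ be the monomial of degree $\mathbf d-\mathbf d_j$ in the homogenizing variables. The substitutions in the $i$th equation combine to a $D$-algebra map $\sigma_i$ on $S$ sending the homogenizing variables to $1$, and the equation reads $\sigma_i(\sum_j(a_{ij}Y_j)^q\phi_j)=0$ with $a_{ij}\in D$. Put $b_{ij}=a_{ij}Y_j$, and let $\fa_i$ be generated by the homogeneous elements of $\ker\sigma_i$. The equation is then equivalent to
\begin{equation}\label{eq:member}
\sum_j b_{ij}^q\phi_j\in\fa_i.
\end{equation}
For each polynomial unknown we append the condition $\phi_j\in S_+$. It has the form (\ref{eq:member}), and it holds automatically for $\phi_j\in S_{q\mathbf d_j}$. From now on, $i$ runs over both kinds of conditions.

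Let $\hat S$ be the power series ring over $k$ in the variables of $D$ and $S$. Take a new variable $\eta$ and two new variables $v_i,v_i'$ for each $i$. Put
\[
B=\hat S[[\eta,\{v_i,v_i'\}_i]],\qquad B_0=\hat S[[\eta,\{v_i+v_i',\,v_iv_i'\}_i]].
\]
Let $\tau_i$ be the automorphism of $B$ exchanging $v_i$ and $v_i'$, and define
\[
T=\{f\in B\mid f-\tau_if\in(\fa_i,\eta)B\text{ for all } i\}.
\]
This is a subring of $B$ containing $B_0$ and $\eta B$. Since $B$ is module-finite over $B_0$, the ring $T$ is a complete local domain with residue field $k$. Let $\eps:B\to D$ set all variables other than those of $D$ to zero.

Put $u_j=\sum_ib_{ij}v_i$, and fix a power $N\geq p$ of $p$ exceeding every $d_\beta$. The $g$'s are the elements $\eta u_j$ belonging to the scalar unknowns. The $h$'s are the remaining $\eta u_j$, the element $\eta$, and the powers $\xi^N$, where $\xi$ runs through the variables of $\hat S$ and the elements $v_i+v_i'$ and $v_iv_i'$. Clearly $H$ is $\n$-primary.

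Given a $q$-solution $(\phi_j)$ in homogenized form, put $f=\sum_j\phi_ju_j^q$. Then
\[
f-\tau_if=(v_i-v_i')^q\sum_jb_{ij}^q\phi_j\in\fa_iB,
\]
so $f\in T$. The relation $\sum_j\phi_j(\eta u_j)^q=f\eta^q$ proves (a).

For (b), suppose that
\[
\sum_jy_j(\eta u_j)^q+y\eta^q+\sum_\xi y_\xi\xi^{Nq}=0
\]
with coefficients in $T$. Let $\ff$ be the ideal of $B$ generated by the $\xi^{Nq}$. These elements and $\eta^q$ form a regular sequence in $B$, so
\[
y_\xi\in\ff+\eta^qB\qquad\text{and}\qquad y+\sum_jy_ju_j^q\in\ff.
\]
It follows that $\eps(y_\xi)$ and $\eps(y)$ lie in $\eps(\ff)=\fd^{[Nq]}$. Now apply $1-\tau_i$ to the second membership. The ideal $\ff$ is stable under $\tau_i$, and $y$ and the $y_j$ are fixed by $\tau_i$ modulo $(\fa_i,\eta)B$. Thus
\[
(v_i-v_i')^q\sum_jb_{ij}^qy_j\in\ff+(\fa_i,\eta)B.
\]
Set $\eta$ and all the $v$'s and $v'$'s except $v_i$ to zero, and take the coefficient of $v_i^q$. If $y_j'\in\hat S$ is the constant term of $y_j$ with respect to $\eta$ and all the $v$'s and $v'$'s, we get
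\begin{equation}\label{eq:trunc}
\sum_jb_{ij}^qy_j'\in\fa_i\hat S+(\xi^{Nq}\mid\xi\text{ a variable of }\hat S).
\end{equation}
For the appended conditions, this shows that $\eps(y_j)\in\fd^{[Nq]}$ whenever $\phi_j$ is a polynomial unknown. For the original conditions, take the component of (\ref{eq:trunc}) of degree $q\mathbf d$. By the choice of $N$, the $Nq$th powers of the variables of positive degree do not contribute. So the components of the $y_j'$ of degree $q\mathbf d_j$ satisfy (\ref{eq:member}) modulo $\fd^{[Nq]}S$. Applying the $\sigma_i$, we see that they give a $q$-solution modulo $\fd^{[Nq]}\subseteq\fd^{[pq]}$. For a scalar unknown the component in question is $\eps(y_j)$, and (b) follows.
\end{proof}

\section{Ideals without $*$-spread}\label{sec:without}

The first obstruction to $*$-spread is a small residue field. The construction below follows \cite[Proposition 2.4 and Theorem 3.1]{FO}.

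\begin{prop}\label{prop:branches}
Let $R$ be excellent, and suppose that $\hat R$ has more than $|k|$ minimal primes. Then some ideal of $R$ has minimal $*$-reductions $J$ and $K$ with $\mu(J)=1$ and $\mu(K)=2$.
\end{prop}

\begin{proof}
The normalization $\bar R$ of $R_{\rm red}$ is module-finite, and its maximal ideals correspond to the minimal primes of $\hat R$ \cite[7.8.3]{EGA}. So there is a surjection from the set of these maximal ideals onto $\mathbb P^1(k)$. By the Chinese remainder theorem, choose $a,b\in\bar R$ whose residues at each maximal ideal lie in $k$ and are coordinates of the assigned point. Then $(a,b)\bar R=\bar R$, but every $R$-linear combination of $a$ and $b$ lies in some maximal ideal of $\bar R$.

Let $d$ be a nonzerodivisor of $R_{\rm red}$ in the conductor, and lift $da,db,d$ to $x,y,z\in R$. Put $J=(z)$, $K=(x,y)$ and $I=J+K$. All three ideals extend to $d\bar R$, so $J$ and $K$ are $*$-reductions of $I$. Let $L$ be either $\m J$ or an ideal $(rx+r'y)+\m K$ with $r,r'\in R$. Then $L\bar R\subseteq d\n$ for some maximal ideal $\n$ of $\bar R$. Since $d$ is not integral over $d\n$, the ideal $L$ is not a $*$-reduction of $I$. Every proper subideal of $J$ or $K$, and every principal subideal of $K$, lies in such an $L$. The result follows.
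\end{proof}

For example, the maximal ideal of $\mathbb F_2[[x,y,z]]/(xy,xz,yz)$ has the minimal $*$-reductions $(x+y+z)$ and $(x+y,y+z)$. The proof works equally well for integral closure, so it also answers the question in \cite[Section 2]{Ep} about the spread of integral closure over a finite residue field.

The remaining examples are nonexcellent. We will recognize their minimal $*$-reductions by the next lemma.

\begin{lemma}\label{lem:minimal}
Let $R$ be a local domain whose completion $(T,\n)$ has coefficient field $k$, and let $\xi_1,\dotsc,\xi_n$ generate an $\n$-primary ideal of $T$. For $\lambda\in k^n$, put
\[
A_q(\lambda)=\n^{[q]}+\Big\{\sum_j\lambda_j^qy_j\ \Big|\ y_j\in T,\ \sum_jy_j\xi_j^q=0\Big\}.
\]
Suppose that for all $\lambda\neq0$ and all nonzero $d\in R$, we have $d\notin A_q(\lambda)$ for infinitely many $q$. Then $K=(\xi_1,\dotsc,\xi_n)T\cap R$ has $\mu(K)=n$, and $K$ has no proper $*$-reduction.
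\end{lemma}

\begin{proof}
Ideals primary to $\n$ are extended from $R$, so $KT=(\xi_1,\dotsc,\xi_n)$. Let $e_i$ be the $i$th standard vector. A syzygy on the $\xi_j$ whose $i$th entry is a unit would give $A_q(e_i)=T$ for all $q$. Hence $\mu(K)=n$.

Let $L\subsetneq K$. There is a nonzero $T$-linear map $KT\to k$ vanishing on $L$. Let $\lambda_j$ be the image of $\xi_j$, and scale so that some $\lambda_i=1$. Suppose that $dK^{[q]}\subseteq L^{[q]}$. Then $d\xi_i^q=\sum_jy_j\xi_j^q$, where $y=(y_j)$ is a $T$-linear combination of vectors $(r_j^q)$ with $\sum_j\lambda_jr_j\in\n$. Thus $\sum_j\lambda_j^qy_j\in\n^{[q]}$, and the syzygy $de_i-y$ shows that $d\in A_q(\lambda)$. By hypothesis, no nonzero $d\in R$ can do this for all $q\gg0$.
\end{proof}

\begin{prop}\label{prop:finite}
For every finite field $k$ there is an analytically irreducible local domain with residue field $k$ that has a test element and an ideal without $*$-spread.
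\end{prop}

\begin{proof}
Let $k'=k(\omega)$ be the quadratic extension of $k$. For each $P\in\mathbb P^1(k)$ choose coordinates $(a_P,b_P)\in k^2$ and a variable $x_P$. Put
\[
B=k'[[\eta,\{x_P\}]],\quad \fa=(\eta,\ x_Px_{P'}\mid P\neq P')B,\quad T=k[[\eta,\{x_P\}]]+\fa.
\]
Then $(T,\n)$ is a complete local domain with residue field $k$. Let $\eps_P:B\to k'[[x_P]]$ set the other variables to zero. It maps $T$ onto $k[[x_P]]$, with kernel $\p_P$, say. Choose $R$ by applying Proposition~\ref{prop:CL} to the primes $\p_P$.

Since $\fa$ is a squarefree monomial ideal, the standard monomial splitting of Frobenius on $B$ preserves $T$. So ideals of $T$ are Frobenius closed. Let $L$ be an ideal of $R$ and $f\in L^*$, with multiplier $d\in R^\circ$. As $B$ is regular, $f\in LB$, and so $\fa f^q\subseteq L^{[q]}T$ for all $q$. The ring $T/\fa$ is one-dimensional, and $d$ avoids its minimal primes $\p_P/\fa$. Hence $\n^{[Q]}\subseteq\fa+dT$ for $Q\gg0$. For any $y\in\m$ and any $q$, it follows that $(yf^q)^Q\in L^{[qQ]}T$ for $Q\gg0$, and therefore $yf^q\in L^{[q]}$. So every nonzero element of $\m$ is a test element.

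Let $H$ be the ideal of $T$ generated by $\eta$ and the $x_P^2$, and put
\[
c=\sum x_P,\quad g_0=\eta\omega c,\quad g_1=\eta\omega\sum a_Px_P,\quad g_2=\eta\omega\sum b_Px_P.
\]
Choose $a_P',b_P'\in k$ with $a_P'a_P+b_P'b_P=1$. Modulo $\eta^q\fa\subseteq H^{[q]}$ we have
\begin{gather*}
cg_1^q\equiv\Big(\sum a_P^qx_P\Big)g_0^q,\qquad cg_2^q\equiv\Big(\sum b_P^qx_P\Big)g_0^q,\\
cg_0^q\equiv\Big(\sum (a_P')^qx_P\Big)g_1^q+\Big(\sum (b_P')^qx_P\Big)g_2^q.
\end{gather*}
Since $c$ divides a nonzero element of $R$, the ideals $J=(H,g_0)T\cap R$ and $K=(H,g_1,g_2)T\cap R$ are $*$-reductions of $J+K$.

Consider a relation $\sum_l z_lg_l^q+y\eta^q+\sum_Py_Px_P^{2q}=0$ in $T$. As $\eta^q$ and the $x_P^{2q}$ form a regular sequence in $B$, we get $\eps_P(y_{P'})\in(x_P^{2q})$ for all $P,P'$, and
\[
\eps_P(y)+\omega^qx_P^q\,\eps_P(z_0+a_P^qz_1+b_P^qz_2)\in(x_P^{2q}).
\]
Now $1$ and $\omega^q$ are linearly independent over $k$. Hence both $\eps_P(y)$ and $\eps_P(z_0+a_P^qz_1+b_P^qz_2)$ lie in $(x_P^q)$.

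We apply Lemma~\ref{lem:minimal} to the listed generators. For $KT$ we have $z_0=0$, and given $\lambda$ we choose $P$ so that the entries of $\lambda$ at $g_1,g_2$ form a multiple of $(a_P,b_P)$. For $JT$ we have $z_1=z_2=0$, and we choose any $P$. In both cases $\eps_P(A_q(\lambda))\subseteq(x_P^q)$ for all $q$, while $\eps_P$ is injective on $R$. So $J$ and $K$ are minimal $*$-reductions of $J+K$, and $\mu(K)=\mu(J)+1$.
\end{proof}

Over an infinite field, we must defeat infinitely many choices of $\lambda$ in one Noetherian ring. We do this with relations that change their shape along a sparse sequence of values of $q$. The sequence is recorded in the digits of a $p$-adic integer.

\begin{thm}\label{thm:counter}
Let $k$ be any field of characteristic $p$, and let $m\geq2$. There are an analytically irreducible Noetherian local domain $(R,\m)$ with residue field $k$ and an $\m$-primary ideal with minimal $*$-reductions $J$ and $K$ such that $\mu(K)-\mu(J)=m-1$.
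\end{thm}

\begin{proof}
For $i\geq0$ put $Q_i=p^{2^i}$ and $\alpha_i=Q_0+\dots+Q_i$, and let $\alpha=\sum_iQ_i\in\Z_p$. Thus $Q_{i+1}=Q_i^2$ and $Q_i\leq\alpha_i<2Q_i$. Call a pair $(j,l)$ with $0\leq j,l\leq m$ \emph{mixed} if exactly one of $j,l$ is zero. Let
\[
D=k[[s,c,\gamma,\{\delta_{jl}\mid (j,l)\text{ mixed}\}]],\qquad t=1+s.
\]
The power $t^\beta$ is defined for all $\beta\in\Z_p$. If $\beta$ is $Q$ times a unit, then $t^\beta-1$ is $s^Q$ times a unit.

Take $X=\{w,y,x,u\}$, with blocks $\{w\}$, $\{y,x\}$, $\{u\}$ and attached integers $1,p,1$. Our system has polynomial unknowns $\phi_j,\psi_j,\chi_j$ for $0\leq j\leq m$, and the following equations for $0\leq j,l\leq m$:
\begin{align}
\phi_j(0,y,x,u)&=0,\label{eq:E1}\\
\phi_j(w,y,x+x',u)&=\phi_j(w,y,x,u)+\phi_j(w,y,x',u),\label{eq:E2}\\
\phi_j(t^{-\alpha}w,ty,tx,u)-\phi_j&=s^{pq}\psi_j,\label{eq:E3}\\
t^q\phi_j(w,y,t^{-\alpha}x,tu)-\phi_j&=s^{pq}\chi_j,\label{eq:E4}\\
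z_l&=\phi_l(c^2,1,1,1)-\sum_{j:\,(j,l)\text{ mixed}}\phi_j(c,\gamma,\delta_{jl},1).\label{eq:E5}
\end{align}
Let $T,\eps,g_l,h_i,H$ be given by Proposition~\ref{prop:realize}. Choose $R$ by applying Proposition~\ref{prop:CL} to the single prime $\ker\eps$, and put
\[
J=(H,g_0)T\cap R,\qquad K=(H,g_1,\dotsc,g_m)T\cap R.
\]

Call a $q$-bounded monomial $w^ny^ax^bu^e$ \emph{admissible} if $n\geq1$, $b$ is a power of $p$ (possibly $1$), and
\begin{equation}\label{eq:adm}
a+b\equiv n\alpha,\qquad q+e\equiv b\alpha\pmod{pq}.
\end{equation}
The left sides of (\ref{eq:E3}) and (\ref{eq:E4}) multiply this monomial by $t^{a+b-n\alpha}-1$ and $t^{q+e-b\alpha}-1$, respectively. So an admissible monomial $\phi_j$ satisfies (\ref{eq:E1})--(\ref{eq:E4}) for suitable $\psi_j$ and $\chi_j$.

Conversely, in a $q$-solution modulo $\fd^{[pq]}$, \emph{every inadmissible monomial has coefficient in $\fd^{[q]}$ in each $\phi_j$}. If $n=0$ this follows from (\ref{eq:E1}). If $b$ is not a power of $p$ it follows from (\ref{eq:E2}), since $(x+x')^b-x^b-(x')^b$ is then a nonzero form of degree $b$ over $\mathbb F_p$. If one of the congruences fails, then the corresponding multiplier divides $s^q$, so the coefficient lies in $\fd^{[pq]}:s^q\subseteq\fd^{[q]}$.

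We now show that $J^*=K^*$. For $Q_i\leq q<Q_{i+1}$ we have $\alpha\equiv\alpha_i\pmod{pq}$. Put
\[
n=1,\qquad b=q/Q_i,\qquad a=\alpha_i-b,\qquad e=b\alpha_i-q.
\]
Then $a\geq0$, $a+b<2Q_i\leq pq$ and $0\leq e<q$, so these exponents define an admissible monomial. Take it for one $\phi_j$, and let the other $\phi$'s be zero. Proposition~\ref{prop:realize}(a) gives
\begin{equation}\label{eq:rel}
c^2g_j^q\equiv\sum_{l:\,(j,l)\text{ mixed}}c\gamma^a\delta_{jl}^b\,g_l^q\pmod{H^{[q]}}\qquad(0\leq j\leq m).
\end{equation}
Since $c^2$ divides a nonzero element of $R$, both $J$ and $K$ are $*$-reductions of $J+K$. Their minimality will come from the following.

\smallskip
\noindent\textbf{Claim:} Let $\lambda_0,\dotsc,\lambda_m\in k$, with $\lambda_0\neq0$ and $(\lambda_1,\dotsc,\lambda_m)\neq0$, and let $0\neq d\in D$. For all large $i$, with $q=Q_{i+1}/p$, there is an ideal $\fb\supseteq\fd^{[q]}$ of $D$ such that $d\notin\fb$, but $\sum_l\lambda_l^qz_l\in\fb$ for every $q$-solution modulo $\fd^{[pq]}$.

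\begin{proof}[Proof of Claim.]
The assumption on the $\lambda_l$ lets us choose $\nu_{jl}\in k$, for the mixed pairs, with $\lambda_j=\sum_l\nu_{jl}\lambda_l$ for every $j$. Write $d=c^Nd'$ with $d'\notin cD$. Put $b_0=q/Q_i=Q_i/p$ and
\[
\fb=\big(c-\gamma^{\alpha_i},\ \gamma^{(N+1)\alpha_i},\ s^{b_0},\ \{(\delta_{jl}-\nu_{jl}^{Q_i}\gamma)^{b_0}\}\big).
\]
The generators are powers of the members of a regular system of parameters of $D$. For large $i$ we have $(N+1)\alpha_i\leq q$, so $\fb\supseteq\fd^{[q]}$. Also
\[
\fb:c^N=\fb:\gamma^{N\alpha_i}=\fb+(\gamma^{\alpha_i})\subseteq cD+\fd^{b_0}.
\]
The last ideal does not contain $d'$ when $i$ is large, so $d\notin\fb$.

By (\ref{eq:E5}) and the description of the solutions above, it remains to prove that
\begin{equation}\label{eq:value}
\lambda_j^qc^{2n}-\sum_{l:\,(j,l)\text{ mixed}}\lambda_l^qc^n\gamma^a\delta_{jl}^b\in\fb
\end{equation}
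for every $j$ and every admissible monomial $w^ny^ax^bu^e$. If $n>N$ this is clear, because $c^{N+1}\in\fb$.

Let $n\leq N$. Both $a+b$ and $n\alpha_i$ lie in $[1,pq]$, so (\ref{eq:adm}) gives $a+b=n\alpha_i$. In particular $b<2NQ_i$. Next we show that $b=b_0$. By (\ref{eq:adm}), $b\alpha_i$ is congruent modulo $pq$ to the integer $q+e\in[q,pq]$, so it is not congruent to any integer in $(0,q)$. If $b<b_0$, then $0<b\alpha_i<2q/p\leq q$, a contradiction. If $b>b_0$, then $pq$ divides $bQ_i$, so $b\alpha_i\equiv b\alpha_{i-1}$. But for large $i$,
\[
0<b\alpha_{i-1}<4NQ_{i-1}^3\leq Q_{i-1}^4/p=q,
\]
which is again a contradiction. So $b=b_0$, and modulo $\fb$ we have
\[
\gamma^a\delta_{jl}^b\equiv\nu_{jl}^q\gamma^{n\alpha_i}\equiv\nu_{jl}^qc^n.
\]
The element in (\ref{eq:value}) is therefore congruent to $c^{2n}(\lambda_j-\sum_l\nu_{jl}\lambda_l)^q=0$.
\end{proof}

We apply Lemma~\ref{lem:minimal} to the generators $h_1,\dotsc,h_r,g_1,\dotsc,g_m$ of $KT$. Let $\lambda\neq0$, and let $d\in T$ with $\eps(d)\neq0$; this includes every nonzero $d\in R$. Let $\lambda_1,\dotsc,\lambda_m$ be the entries of $\lambda$ at the $g_l$. If they all vanish, then $\eps(A_q(\lambda))\subseteq\fd^{[q]}$ by Proposition~\ref{prop:realize}(b), so $d\notin A_q(\lambda)$ for $q\gg0$. Otherwise put $\lambda_0=1$ and apply the Claim to $\eps(d)$. The syzygies in question have $z_0=0$, so Proposition~\ref{prop:realize}(b) gives $\eps(A_q(\lambda))\subseteq\fb$. Thus $d\notin A_q(\lambda)$ for infinitely many $q$.

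The same argument applies to the generators $h_1,\dotsc,h_r,g_0$ of $JT$. There the syzygies have $z_1=\dots=z_m=0$, and if $\lambda_0\neq0$ we put $\lambda_1=\dots=\lambda_m=1$. Hence $J$ and $K$ are minimal $*$-reductions of $J+K$, with $\mu(J)=r+1$ and $\mu(K)=r+m$.
\end{proof}

\begin{remark}
Katzman and Sharp \cite[Introduction]{KS} ask whether, for a given ideal $L$, there is one $Q'$ with $((L^{[Q]})^F)^{[Q']}=L^{[QQ']}$ for all $Q$, where $F$ denotes Frobenius closure. The complete local domain $T$ above shows that the answer is no. Take $m=2$ and $L=H+g_2T+\n g_1$. By (\ref{eq:rel}), $(c^4-\rho_q)g_1^q\in L^{[q]}$ for elements $\rho_q\in D$ that tend to zero $\fd$-adically. Given $Q$, choose $q\geq Q$ with $\rho_q\in\fd^{[Q]}$. Then $(c^4g_1^Q)^{q/Q}\in L^{[q]}$, so $c^4g_1^Q\in(L^{[Q]})^F$. A uniform $Q'$ would give $c^{4Q'}g_1^q\in L^{[q]}$ for all $q\geq Q'$. For these $q$ we would have $c^{4Q'}\in A_q(\lambda)$, where $\lambda$ is the standard vector at the generator $g_1$ of $KT$. This contradicts what was just proved.
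\end{remark}

\section{$*$-spread}\label{sec:spread}

We can now prove the main theorem. Theorem~\ref{thm:counter} shows that the weak test element is needed in (a), even when $k$ is algebraically closed. Proposition~\ref{prop:finite} shows that $k$ must be infinite in (a), even when $R$ is analytically irreducible, and that excellence in (b) cannot be weakened to the existence of a test element.

\begin{thm}\label{thm:main}
Let $(R,\m,k)$ be a Noetherian local ring of characteristic $p>0$.
\begin{enumerate}
\item[(a)] If $R$ has a weak test element and $k$ is infinite, then every ideal $I$ has $*$-spread. Moreover, $\ell^*(I)$ general elements of $I$ generate a minimal $*$-reduction of $I$.
\item[(b)] Let $R$ be excellent, and let $P_1,\dotsc,P_s$ be the minimal primes of $\hat R$. Then every ideal of $R$ has $*$-spread if and only if $s\leq|k|$. In that case, for every ideal $I$,
\[
\ell^*(I)=\max_{1\leq i\leq s}\ \ell^*\big(I(\hat R/P_i)\big).
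\]
\end{enumerate}
\end{thm}

\begin{proof}
Both parts depend on the following.

\smallskip
\noindent\textbf{Claim:} Suppose that the $*$-reductions of $I$ are described by finitely many spanning conditions $I/\m I\to W_i$, over fields $F_i$, and that there are at most $|k|$ of them. Let $\ell$ be the largest of their ranks. Then $\mu(J)=\ell$ for every minimal $*$-reduction $J$ of $I$.

\begin{proof}[Proof of Claim.]
Clearly every $*$-reduction needs at least $\ell$ generators. Let $J$ be a $*$-reduction with $\mu(J)>\ell$, and put $U=J/\m J$. Each surjection $U\otimes_kF_i\to W_i$ has a nonzero kernel $N_i$. The functionals $\lambda\in\operatorname{Hom}_k(U,k)$ for which $\lambda\otimes F_i$ vanishes on $N_i$ form a proper subspace. A vector space over $k$ is not a union of finitely many proper subspaces if their number is at most $|k|$. So there is a $\lambda$ whose extensions are nonzero on all the $N_i$. Then $\ker\lambda$ spans every $W_i$, and its preimage in $J$ is a smaller $*$-reduction of $I$.
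\end{proof}

The first assertion of (a) follows from the Claim and Theorem~\ref{thm:linear}. For the second, each spanning condition on an $\ell$-tuple in $I/\m I$ says that certain minors are not all zero. Expanding the coefficients of these minors in a $k$-basis of $F_i$ shows that the tuples generating $*$-reductions form a Zariski open subset of $(I/\m I)^\ell$. It is nonempty because minimal $*$-reductions exist. A $*$-reduction with $\ell$ generators is minimal by \cite[Proposition 2.4]{Ep}.

For (b), put $R_i=\hat R/P_i$. Some weak test element of $R$ remains one in $\hat R$, and tight closure may be tested modulo minimal primes. So $J\subseteq I$ is a $*$-reduction of $I$ if and only if $JR_i$ is a $*$-reduction of $IR_i$ for every $i$. By Theorem~\ref{thm:linear}, the $*$-reductions of $IR_i$ are described by a single spanning condition, and by the Claim its rank is $\ell^*(IR_i)$. Composing with the surjections $I/\m I\to IR_i/\m IR_i$, we obtain $s$ spanning conditions that describe the $*$-reductions of $I$. If $s\leq|k|$, the Claim shows that $I$ has $*$-spread and gives the formula. If $s>|k|$, then Proposition~\ref{prop:branches} supplies an ideal without $*$-spread.
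\end{proof}

\end{document}
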